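\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\N}{\mathcal N}
\newcommand{\Cl}{\mathcal C}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Classification of stationary states\\ in partially solvable resonant systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Biasi, Bizo\'n and Evnin found explicit stationary states bifurcating from every mode in a large class of cubic and quintic resonant systems. We ask when their list is complete. It extends to every odd order of nonlinearity and, in the cubic case, it characterizes the class. For almost every system in the class, it contains all stationary states with a rational generating function. Several distinguished systems have more. For the conformal flow, its quintic and higher analogs, and the maximally rotating flow on the three-sphere, we determine all stationary states of finite norm, without any ansatz or regularity assumption. They are derivatives of finite Blaschke products or, in the last case, square roots of such derivatives. For maximally rotating waves in Anti-de Sitter spacetime, we classify the rational states at noninteger weight and construct infinitely many states outside the original list.
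\end{abstract}

\section{Introduction}

The weakly nonlinear dynamics of PDEs with evenly spaced linear frequencies is often governed by a resonant system
\begin{equation}\label{sys}
i\,\frac{d\alpha_{n_1}}{dt}=\sum_{n_1+\dots+n_r=k_1+\dots+k_r}
C_{n_1\dots n_rk_1\dots k_r}\,\bar\alpha_{n_2}\cdots\bar\alpha_{n_r}\alpha_{k_1}\cdots\alpha_{k_r}.
\end{equation}
The indices are nonnegative integers. The coefficients are real, symmetric within each group of $r$ indices, and symmetric under exchange of the groups. Cubic systems have $r=2$ and quintic systems have $r=3$. As in \cite{BBE}, a \emph{stationary state} is a solution $e^{-i\lambda t}\alpha_n$ with real $\lambda$ and constant $\alpha_n$. We always require $0<Q<\infty$, where $Q=\sum|\alpha_n|^2$.

Biasi, Bizo\'n and Evnin \cite{AO,BBE} singled out a class of such systems, labelled by a weight $G>0$. It includes the conformal flow \cite{CF} and the maximally rotating flows on $S^3$ and in Anti-de Sitter (AdS) spacetime \cite{BEL}. Its origin in breathing modes was later explained in \cite{Ev}. The main result of \cite{BBE} is that every cubic or quintic system in the class has stationary states whose generating function $\psi$, defined in section 2, is
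\begin{equation}\label{boost}
\psi(z)=c\,\frac{(z-\bar p)^N}{(1-pz)^{N+G}},\qquad N=0,1,2,\dots,\quad |p|<1,\quad c\ne0.
\end{equation}
We call these states \emph{boosted modes}.

This is an existence result, and other stationary states do occur. For the conformal flow, several families were found in \cite{CF}. They include finite Blaschke products, for which a short proof by G\'erard is reported in \cite{BBE}. Bizo\'n, Hunik-Kostyra and Pelinovsky \cite{BHP} analyzed local bifurcations from the two lowest modes of this flow and recorded the classification of its stationary states as an open problem. (The papers \cite{CF,BHP} also allow a rotation $e^{in\omega t}$. We treat $\omega=0$ throughout, as \cite{BBE} does.) The closest classification theorems concern other equations: the cubic Szeg\H o equation \cite{GG}, half-wave maps \cite{LS}, and states with finitely many zeros of the lowest Landau level equation \cite{GGT}.

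After setting up the symmetries of the class in section 2, we prove in section 3 a sharp form of the result of \cite{BBE}. It holds for every $r$, its hypothesis is necessary when $r=2$, and no other state is stationary throughout the class. Generically, no other rational state is stationary at all. Section 4 contains our principal result, the complete list of stationary states for the conformal flow, for its quintic analog from the appendix of \cite{BBE}, and for the maximally rotating flow on $S^3$. This settles the case $\omega=0$ of the problem just mentioned. In section 5, we turn to the maximally rotating flows in AdS.

\section{Complex plane representation and finite symmetries}

Put $f_n=\sqrt{(G)_n/n!}$, where $(G)_n=G(G+1)\cdots(G+n-1)$. Let $\beta_n=\alpha_n/f_n$ and $S_{n_1\dots k_r}=f_{n_1}\cdots f_{k_r}C_{n_1\dots k_r}$. The class $\Cl_{G,r}$ consists of the systems with
\begin{equation}\label{class}
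\sum_{a=1}^r(n_a-1+G)\,S_{n_1\dots(n_a-1)\dots n_rk_1\dots k_r}
=\sum_{a=1}^r(k_a+1)\,S_{n_1\dots n_rk_1\dots(k_a+1)\dots k_r}
\end{equation}
whenever $\sum n_a=1+\sum k_a$. Coefficients with a negative index are zero. For $r=2,3$, these are the conditions of \cite{AO,BBE}. We use the generating functions
\[
u(z)=\sum_n\beta_nz^n,\qquad
\psi(z)=\sum_nf_n^2\beta_nz^n=\frac{1}{\Gamma(G)}\,\del_z^{G-1}\big(z^{G-1}u\big).
\]

Let $\ip{\cdot}{\cdot}=\ip{\cdot}{\cdot}_G$ be the inner product, linear in the first slot, in which $e_n=f_nz^n$ are orthonormal. Then $Q=\|\psi\|^2$. The coefficients $C$ are the matrix elements of a symmetric, degree-preserving operator $T$ on symmetric power series in $r$ variables. The Hamiltonian and the right-hand side $\N$ of (\ref{sys}) are given by
\begin{equation}\label{N}
H=\ip{T\psi^{\otimes r}}{\psi^{\otimes r}},\qquad
\ip{\N(\psi)}{g}=\ip{T\psi^{\otimes r}}{g\otimes\psi^{\otimes(r-1)}}.
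\end{equation}
Thus the finite sums over $k_1,\dots,k_r$ in (\ref{sys}) are performed first. Stationarity means $\N(\psi)=\lambda\psi$. We call a system \emph{tempered} if $C$ is polynomially bounded in its indices.

Introduce
\[
L_-=\del_z,\qquad L_0=z\del_z+G/2,\qquad L_+=z^2\del_z+Gz.
\]
They satisfy $L_+e_n=\sqrt{(n+1)(n+G)}\,e_{n+1}$, $L_-=L_+^*$, $[L_0,L_\pm]=\pm L_\pm$ and $[L_-,L_+]=2L_0$. On functions of several variables, they act as sums over the variables. After division by $f_{n_1}\cdots f_{k_r}$, condition (\ref{class}) reads $[T,L_+]=0$, which also gives $[T,L_-]=0$. This is the infinitesimal symmetry of \cite{AO,BHP,Ev}. Its finite form is supplied by the classical discrete series of $SU(1,1)$ \cite{Barg}, that is, by the unitary operators
\[
U_p\psi(z)=\frac{(1-|p|^2)^{G/2}}{(1-pz)^G}\,\psi\Big(\frac{z-\bar p}{1-pz}\Big),\qquad U_p^{-1}=U_{-p}.
\]
On functions of several variables, $U_p$ acts on each of them. Since $e^{pL_+}z^n=z^n(1-pz)^{-n-G}$, we have on polynomials
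\begin{equation}\label{fact}
U_p=e^{pL_+}(1-|p|^2)^{L_0}e^{-\bar pL_-}.
\end{equation}
Only finitely many terms contribute in each degree, so $TU_p=U_pT$ on polynomials for every system in the class. For tempered systems, this extends by continuity to holomorphic functions smooth on the closed polydisk. In that case, $\N(U_p\psi)=U_p\N(\psi)$ for $\psi$ smooth on the closed disk.

Three kinds of systems in the class will be used repeatedly.
\begin{itemize}
\item The \emph{maximally rotating system} has Hamiltonian $H_{\rm rot}=\|\psi^r\|_{rG}^2$, so that
\[
C_{n_1\dots k_r}=f_{n_1}\cdots f_{k_r}\,\frac{n!}{(rG)_n},\qquad n=\sum n_a=\sum k_a.
\]
It is in the class because restriction to the diagonal intertwines $L_\pm$ with their counterparts of weight $rG$. Its operator $T$ is an orthogonal projection, since $\sum_{k_1+\dots+k_r=n}f_{k_1}^2\cdots f_{k_r}^2=(rG)_n/n!$. Up to the unit of time, $r=2$ gives the flows of \cite{BEL}, with $G=1$ corresponding to $S^3$, and $r=3$ gives the first two examples in the appendix of \cite{BBE}.

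\item On symmetric polynomials in two variables, the kernel of $L_-$ is spanned by $v_j=(z_1-z_2)^{2j}$. Hence the vectors $L_+^kv_j$ form an orthogonal basis. Let $V_j$ be their span at fixed $j$, and let $P_j$ be the orthogonal projection onto its closure. The choice $T=P_j$ gives a system in $\Cl_{G,2}$, with Hamiltonian $H_j$ and nonlinearity $\N_j$.

\item The Casimir operator $\Omega=2L_0\otimes L_0-L_+\otimes L_--L_-\otimes L_+$ commutes with $L_\pm$, so it is a scalar on each $V_j$. Its Hamiltonian is $2(E^2-|Z|^2)$, where $E=\ip{L_0\psi}{\psi}$ and $Z=\ip{L_+\psi}{\psi}$.
\end{itemize}
Multiplying the Hamiltonian of a system in $\Cl_{G,2}$ by $Q^{r-2}$ gives a system in $\Cl_{G,r}$.

Finally, we call a state \emph{rational} if $u$ is a rational function with no poles in the closed unit disk. Equivalently, $\psi$ is a finite linear combination of the functions $\del_p^lK_p$, where $K_p=(1-pz)^{-G}$ and $|p|<1$. The values of $p$ that occur are the \emph{nodes} of $\psi$. The node $0$ accounts for the polynomial part. Note that
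\begin{equation}\label{repr}
\ip{g}{\del_p^lK_p}=g^{(l)}(\bar p),\qquad
U_pK_q=\frac{(1-|p|^2)^{G/2}}{(1+\bar pq)^G}\,K_{(p+q)/(1+\bar pq)}.
\end{equation}
Thus $U_p$ preserves rationality and moves the nodes by an automorphism of the disk.

\section{Stationary states throughout the class}

\begin{theorem}\label{thm1}
Let $G>0$ and $r\ge2$.
\begin{itemize}
\item[\rm(a)] The boosted modes are stationary for every system in $\Cl_{G,r}$, with $\lambda=C_{N\dots N}Q^{r-1}$.
\item[\rm(b)] If all boosted modes are stationary for a tempered cubic system (\ref{sys}), then this system belongs to $\Cl_{G,2}$.
\item[\rm(c)] For the system in $\Cl_{G,r}$ with Hamiltonian $Q^{r-2}(E^2-|Z|^2)$, every stationary state with $E<\infty$ is a boosted mode.
\item[\rm(d)] Let $H$ be the Hamiltonian of any tempered system in $\Cl_{G,r}$, and let $\eps>0$. Choose $t_*,t_0,t_1,\dots$ independently and uniformly in $[0,\eps]$. Almost surely, every rational stationary state of the system with Hamiltonian
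\[
H+t_*H_{\rm rot}+Q^{r-2}\sum_{j\ge0}t_jH_j
\]
is a boosted mode.
\end{itemize}
\end{theorem}

The perturbation in (d) stays within the class and is bounded by $2\eps Q^r$.

\subsection{Existence and its converse}

The boosted modes are the nonzero multiples of $U_pe_N$. By (\ref{N}), the relation $TU_p=U_pT$ and the resonance condition,
\[
\ip{\N(U_pe_N)}{g}=\ip{Te_N^{\otimes r}}{U_p^{-1}g\otimes e_N^{\otimes(r-1)}}=C_{N\dots N}\ip{U_pe_N}{g}.
\]
This proves (a).

For (b), we show by induction on $N$ that $T$ is a scalar on $V_N$, which implies $[T,L_+]=0$. By (a), subtracting real multiples of the $P_j$ from $T$ preserves the hypothesis. We may therefore assume that $TP_j=P_jT=0$ for $j<N$. We use two observations.

First, no coefficient of $(z_1-z_2)^{2j}$ vanishes. So if $a+b=2j$, the symmetrization of $e_a\otimes e_b$ is a nonzero multiple of $v_j$ modulo $V_0+\dots+V_{j-1}$. Second, $U_pv_j$ is a nonzero multiple of $e^{pL_+}v_j$ by (\ref{fact}). Expanding in $p$ and $\bar p$, we obtain
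\begin{equation}\label{berezin}
\ip{TU_pv_N}{U_pv_j}=0\ \text{ for all }p\quad\Longrightarrow\quad P_jTP_N=0.
\end{equation}

Each $U_pe_N$ is a critical point of $H$ on the sphere $Q=1$, so $H(U_pe_N)$ does not depend on $p$. By the first observation, neither does $\ip{TU_pv_N}{U_pv_N}$. Subtract a multiple of $P_N$ to make this constant zero. Then $P_NTP_N=0$ by (\ref{berezin}).

Now let $j>N$, and suppose that $P_iTP_N=0$ for all $i<j$. Testing the stationarity of $U_pe_N$ against $U_pe_{2j-N}$ gives
\[
\ip{TU_p(e_N\otimes e_N)}{U_p(e_{2j-N}\otimes e_N)}=0.
\]
By the first observation, this is the premise of (\ref{berezin}). Hence $P_jTP_N=0$ for all $j$, that is, $TP_N=0$. This completes the induction.

\subsection{Systems with no further states}

In case (c), a stationary state is an eigenfunction of $2EL_0-\bar ZL_+-ZL_-$. The Cauchy--Schwarz inequality gives $|Z|^2\le(E-GQ/2)(E+GQ/2)<E^2$. We can therefore write $2E=c(1+|p|^2)$ and $\bar Z=cp$ with $c>0$ and $|p|<1$. The eigenvalue equation becomes
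\[
(z-\bar p)(1-pz)\,\psi'=(Gpz+\text{const})\,\psi.
\]
Its solutions are multiples of $(z-\bar p)^\nu(1-pz)^{-\nu-G}$. Holomorphy at $\bar p$ forces $\nu$ to be a nonnegative integer, which proves (c).

For (d), we first dispose of states with one node by a leading-coefficient argument, in the spirit of \cite{GGT}.

\begin{lemma}\label{one}
If all resonant coefficients of a tempered system in $\Cl_{G,r}$ are nonzero, every rational stationary state with one node is a boosted mode.
\end{lemma}
\begin{proof}
Move the node to $0$, so that $\psi$ is a polynomial, with lowest degree $m$ and highest degree $d$. The component of $\N(\psi)$ with index $n=rd-(r-1)m$ is the single nonzero term $C_{nm\dots md\dots d}\,\bar\alpha_m^{r-1}\alpha_d^r$. Hence $n\le d$, which means $m=d$.
\end{proof}

The lemma applies almost surely in (d), because the resonant coefficients of $H_{\rm rot}$ are positive. States with several nodes are excluded in two steps.

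\medskip\noindent{\bf Step 1.} \emph{If a rational $\psi$ has at least two nodes, the vectors $\N_j(\psi)$ span an infinite-dimensional space.}

We may assume that one node is $0$. Let $m$ be the degree of the polynomial part of $\psi$. If the span were finite-dimensional, it would contain the nonlinearities of all the systems $T=\Omega^k$ evaluated at $\psi$, since these are convergent sums of multiples of the $\N_j(\psi)$. Now
\[
L_+K_p=\del_pK_p,\qquad L_0K_p=(p\del_p+G/2)K_p,\qquad L_-K_p=(p^2\del_p+Gp)K_p,
\]
so these operators do not mix different nodes. The nonlinearities in question are therefore rational, and finite dimensionality bounds the degrees of their polynomial parts. The coefficient of $z^{m+k}$ in the $k$th polynomial part comes only from the term $(-L_+\otimes L_-)^k$ of $\Omega^k$. It is a nonzero multiple of $\ip{\del_z^k\psi}{\psi}$. These numbers must thus vanish for large $k$.

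By (\ref{repr}), $\ip{g}{\psi}=\sum_i(D_ig)(\bar p_i)$, where $p_i$ are the nodes and $D_i$ are nonzero differential operators with constant coefficients. Let $\psi_j$ be the part of $\psi$ with node $p_j$. We have found that
\[
\sum_{i,j}(D_i\psi_j)(\bar p_i+x)
\]
is a polynomial in $x$. Each term with $p_j\ne0$ is a nontrivial finite combination of the powers $(1-x/\tau_{ij})^{-G-l}$, $l\ge0$, where $\tau_{ij}=1/p_j-\bar p_i\neq0$. Such powers with distinct $(\tau,l)$ are linearly independent modulo polynomials. However, a generic real linear functional of $\tau_{ij}$ is maximized by exactly one pair $(i,j)$. The corresponding term cannot cancel, a contradiction.

\medskip\noindent{\bf Step 2.} Fix the number of nodes, at least two, and the highest order of $\del_p$ at each node. Such states are smoothly parametrized by an open subset of some $\mathbb R^D$. By step 1, each of them has a neighborhood on which $\psi$ and $\N_j(\psi)$, $j\in I$, are linearly independent, for some set $I$ of $D+1$ indices.

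Modulo $\psi$, the nonlinearity of $Q^{r-2}H_j$ is $\frac2rQ^{r-2}\N_j(\psi)$. Once the other parameters $t$ are fixed, stationarity therefore forces $(t_j)_{j\in I}$ to equal a certain smooth function of $\psi$. A smooth image of a subset of $\mathbb R^D$ has measure zero in $\mathbb R^{D+1}$. If we restrict $\psi$ to a compact part of the neighborhood, the set of all $t$ admitting such a stationary state is closed, and it is null by Fubini's theorem. Countably many such compact parts cover all states with several nodes. This proves (d).

\section{Complete classification for the conformal flow\\ and related systems}

At $G=2$, form the Hankel matrix $\Gamma_{jk}=\beta_{j+k}$, $j,k\ge0$. Then $Q=\Tr\Gamma\Gamma^*$. We define the \emph{Hankel system} by
\begin{equation}\label{hankel}
H=\Tr(\Gamma\Gamma^*)^r=\sum_{j_1,\dots,j_{2r}\ge0}\beta_{j_1+j_2}\bar\beta_{j_2+j_3}\cdots\bar\beta_{j_{2r}+j_1}.
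\end{equation}
For $r=2$, counting the terms gives $S_{nmkl}=\min(n,m,k,l)+1$, which is the conformal flow. In the appendix, we check that (\ref{hankel}) lies in $\Cl_{2,r}$ for every $r$. We also show there that, up to the unit of time, $r=3$ gives the quintic system
\begin{equation}\label{sine}
S_{n_1n_2n_3k_1k_2k_3}=\frac8\pi\int_0^\pi\frac{dx}{\sin^2x}\prod_{a=1}^3\sin(n_a+1)x\,\sin(k_a+1)x
\end{equation}
from the appendix of \cite{BBE}. Below, a Blaschke product of degree $d$ is a function $B=e^{i\theta}\prod_{k=1}^d(z-\bar p_k)/(1-p_kz)$ with $|p_k|<1$.

\begin{theorem}\label{thm2}
Let $0<Q<\infty$.
\begin{itemize}
\item[\rm(a)] For any $r\ge2$, a state is stationary for the Hankel system if and only if
\[
\psi=\sigma B',\qquad\text{that is,}\qquad u=\sigma\,\frac{B(z)-B(0)}{z},
\]
where $\sigma>0$ and $B$ is a Blaschke product of some degree $N+1\ge1$. In this case, $\lambda=\sigma^{2r-2}$ and $Q=(N+1)\sigma^2$.
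\item[\rm(b)] A state is stationary for the maximally rotating flow on $S^3$, where $G=1$ and $C_{nmkl}=1/(n+m+1)$, if and only if
\[
\psi^2=\lambda B',
\]
where $\lambda>0$ and $B$ is a Blaschke product. In this case, $B$ has odd degree $2N+1$ and $Q=(2N+1)\lambda$.
\end{itemize}
\end{theorem}

A Blaschke product of degree $d$ has $d-1$ critical points in the disk, so $N$ is the number of zeros of $\psi$ in both cases. By a theorem of Heins \cite[Theorem 29.1]{Heins}, any $d-1$ points of the disk, with multiplicities, are the critical points of a Blaschke product of degree $d$, which is unique up to postcomposition with an automorphism of the disk. Hence \emph{every} configuration of $N$ zeros occurs in both cases. At fixed $\lambda$, the states with $N$ zeros depend on $2N+3$ real parameters. The boosted modes, for which $B$ is a power of a single factor, depend on three.

Since $U_p$ can move a zero of $B$ to the origin, part (a) says that the Blaschke states $u=\sigma B/z$ of \cite{CF} exhaust the stationary states of the conformal flow up to symmetry. It also proves in general the rule $\lambda=Q/(N+1)$, which was observed in \cite{CF} on examples.

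\subsection{Regularity}

We first show, by the standard device of truncated weights, that $\alpha_n$ decays faster than any power of $n$. The systems of Theorem \ref{thm2} share the following properties.
\begin{itemize}
\item The coefficients are nonnegative, and $\lambda=H/Q>0$.
\item The multilinear map in (\ref{sys}) is bounded on $\ell^2$. In case (a), the trace of a product is bounded by the product of the Hilbert--Schmidt norms. In case (b), $T$ is a projection.
\item The coefficients tend to zero as $n_1\to\infty$ with $n_2$ fixed. In case (a), splitting $n_2$ into two summands determines all the $j$'s in (\ref{hankel}), so that $C\le(n_2+1)/\sqrt{n_1+1}$.
\end{itemize}
Consider the linear operator
\[
(\mathcal Kx)_{n_1}=\sum C_{n_1\dots k_r}\,|\alpha_{n_2}\cdots\alpha_{n_r}|\;x_{k_1}\,|\alpha_{k_2}\cdots\alpha_{k_r}|.
\]
For finitely supported $\alpha$, it is a band matrix with entries tending to zero. By approximation in norm, it is compact on $\ell^2$ for every $\alpha\in\ell^2$.

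Fix $s>0$ and let $w_n=\min(n+1,\Lambda)^s$, with a cutoff $\Lambda\ge1$. The resonance condition gives $w_{n_1}\le r^s\sum_aw_{k_a}$. A stationary state therefore satisfies $\lambda w|\alpha|\le r^{s+1}\mathcal K(w|\alpha|)$ componentwise. Choose $n_0$ so that $r^{s+1}\mathcal K$ has norm at most $\lambda/2$ on sequences supported in $n\ge n_0$. Then
\[
\tfrac12\lambda\|w\alpha\|\le r^{s+1}n_0^s\,\|\mathcal K\|\,\|\alpha\|.
\]
The right-hand side does not depend on $\Lambda$, and $\Lambda\to\infty$ gives the claim.

\subsection{Hankel systems}

The idea is to show that stationarity makes all nonzero singular values of $\Gamma$ equal. We identify sequences with functions in the Hardy space $H^2$ of the disk. We write $\Pi$ for the projection onto nonnegative frequencies on the circle, and $\Sigma$ for multiplication by $z$. As in the theory of the Szeg\H o equation \cite{GG}, we use the antilinear operator $Jx=\Gamma\bar x$. It satisfies $J\Sigma=\Sigma^*J$. Its square $X=\Gamma\bar\Gamma=\Gamma\Gamma^*$ satisfies $\ip{Xx}{x}=\|Jx\|^2$, where inner products are now those of $\ell^2$. Put
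\[
A=X^{r-1}\Gamma-\lambda\Gamma,\qquad M=A\bar\Gamma=\Gamma\bar A=X^r-\lambda X.
\]
The matrix $A$ is symmetric. Differentiating (\ref{hankel}) with respect to $\bar\beta_n$ shows that stationarity is equivalent to
\begin{equation}\label{anti}
\sum_{j+k=n}A_{jk}=0\qquad\text{for all }n\ge0.
\end{equation}
Assume this holds. By section 4.1, all the matrices below have rapidly decaying entries.

\medskip\noindent{\bf Step 1.} Define a Hermitian matrix $R$ and an auxiliary matrix $Y$ by
\[
R_{jk}=\sum_{n\ge0}M_{j+n,k+n},\qquad Y_{jm}=\sum_{l=0}^mA_{j+m-l,l}.
\]
Since $R_{jk}=\sum_{n,l}A_{j+n,l}\,\bar\beta_{l+n+k}$, we have $R=Y\bar\Gamma$. The sums defining $Y_{jm}$ and $Y_{mj}$ together cover one antidiagonal of the symmetric matrix $A$, with $A_{jm}$ counted twice. Thus (\ref{anti}) gives $Y+Y^{\sf T}=A$, and it also gives $Y_{0m}=0$. Using $R=R^*=\Gamma Y^*$, we find
\[
R\Gamma+\Gamma\bar R=\Gamma(Y^*+\bar Y)\Gamma=\Gamma\bar A\Gamma=M\Gamma.
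\]
Altogether,
\begin{equation}\label{three}
RJ+JR=MJ,\qquad R_{0k}=0,\qquad R=M+\Sigma^*R\Sigma.
\end{equation}

\medskip\noindent{\bf Step 2.} Let $\sigma=\|\Gamma\|$, and let $W$ be the eigenspace of $X$ with eigenvalue $\sigma^2$. It is nonzero and finite-dimensional, and $J$ maps it bijectively onto itself. On $W$, the operator $M$ equals $\mu=\sigma^{2r}-\lambda\sigma^2$. We claim that $\mu\le0$.

Since $M$ commutes with $J$, the first identity in (\ref{three}) says that $R-M/2$ anticommutes with $J$. It therefore commutes with $X$ and preserves $W$, and its spectrum on $W$ is symmetric about zero. So $R$ has a unit eigenvector $x\in W$ whose eigenvalue $\ell$ is the largest on $W$ and satisfies $\ell\ge\mu/2$.

Suppose that $\mu>0$. Then $\ell>0$, and the second identity in (\ref{three}) gives $x_0=0$. Write $x=\Sigma y$ with $\|y\|=1$. We have
\[
\|Jy\|\ge\|\Sigma^*Jy\|=\|Jx\|=\sigma,
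\]
so $y\in W$ as well. The third identity now gives $\ip{Ry}{y}=\mu+\ell>\ell$, contradicting the maximality of $\ell$.

Thus $\sigma^{2r-2}\le\lambda$, and so $M=X(X^{r-1}-\lambda)\le0$. But $\Tr M=R_{00}=0$, whence $M=0$. It follows that $\lambda=\sigma^{2r-2}$ and $\ker J=W^\perp$.

\medskip\noindent{\bf Step 3.} What remains is the classical description of partially isometric Hankel operators \cite{Peller}, whose short proof we recall. The subspace $\ker J$ is $\Sigma$-invariant and has finite codimension $d\ge1$. By Beurling's theorem, it equals $\Theta H^2$ for a Blaschke product $\Theta$ of degree $d$. By Nehari's theorem, $Jx=\sigma\Pi(\varphi\bar x)$ for a function $\varphi$ on the circle with $\|\varphi\|_\infty=1$, where the bar now conjugates boundary values.

For $x\in W$, equality of norms forces $Jx=\sigma\varphi\bar x$. The map $x\mapsto\bar z\Theta\bar x$ is another bijection of $W=(\Theta H^2)^\perp$. Hence multiplication by $z\varphi\bar\Theta$ is an isometry of $W$. It has an eigenvector, which is nonzero almost everywhere, so $z\varphi\bar\Theta$ is a unimodular constant. Thus $\varphi=\bar zB$ for a Blaschke product $B$ of degree $d$, and
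\[
u=J1=\sigma\,\frac{B-B(0)}{z},\qquad\psi=(zu)'=\sigma B',\qquad Q=\Tr X=d\sigma^2.
\]

Conversely, for such $u$, the operator $Jx=\sigma\Pi(\bar zB\bar x)$ vanishes on $BH^2$ and squares to $\sigma^2$ on its orthogonal complement. With $\lambda=\sigma^{2r-2}$, this gives $A=0$, and (\ref{anti}) holds. Part (a) is proved.

\subsection{The maximally rotating flow on $S^3$}

Here $\psi=u$. With $\Phi(z)=\int_0^zu^2$, the stationary equation is $\lambda u=\Pi(\bar z\bar u\Phi)$. By section 4.1, $u$ is smooth on the closed disk. So there is a holomorphic $h$, also smooth on the closed disk, with
\begin{equation}\label{hs}
\bar u\Phi-\lambda zu=\bar h\qquad\text{on }|z|=1.
\end{equation}
We now imitate the familiar Hopf differential argument for harmonic maps of the disk. The operator $D=-i\del_\theta$ on the circle $z=e^{i\theta}$ satisfies $Dg=zg'$ and $D\bar g=-\overline{zg'}$ for holomorphic $g$. Substituting (\ref{hs}) into $\bar z(\bar uD\bar h-\bar hD\bar u)$, we obtain
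\[
-\overline{z^2(uh'-hu')}=|u|^4-\lambda\big(|u|^2+2\operatorname{Re}(z\bar uu')\big).
\]
The holomorphic function $z^2(uh'-hu')$ is thus real on the circle. It vanishes at the origin, so it vanishes identically, and $h=\bar cu$ for a constant $c$.

Equation (\ref{hs}) becomes $\bar u(\Phi-c)=\lambda zu$. Since $u\ne0$ on a dense subset of the circle, $|\Phi-c|=\lambda$ on the whole circle. A holomorphic function that is continuous on the closed disk and unimodular on the circle is a finite Blaschke product. Hence $\Phi=c+\lambda B$ and $u^2=\lambda B'$. All critical points of $B$ in the disk have even multiplicity, so its degree is odd, say $2N+1$. On the circle, $|B'|=zB'/B$ has mean value $2N+1$, which gives $Q=(2N+1)\lambda$.

Conversely, $u^2=\lambda B'$ implies $|u|^2=zu^2/B$ on the circle, that is, $\bar uB=zu$. Then
\[
\Pi(\bar z\bar u\Phi)=\lambda\,\Pi\big(u-B(0)\bar z\bar u\big)=\lambda u.
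\]
This completes the proof of Theorem \ref{thm2}.

\section{Maximally rotating systems in AdS}

All the states of Theorem \ref{thm2}(b) are rational. At noninteger $G$, this abundance of rational states disappears, although states outside the list (\ref{boost}) still occur.

\begin{theorem}\label{thm3}
Consider the maximally rotating system with any $r\ge2$.
\begin{itemize}
\item[\rm(a)] If $G$ is not an integer, every rational stationary state is a boosted mode.
\item[\rm(b)] Suppose that $G>1$ and that
\begin{equation}\label{rho}
\rho_j=\frac{j+r-1}{j}\left(\frac{r^rj}{(j+r-1)^r}\right)^{G}\ne1\qquad\text{for all integers }j\ge2.
\end{equation}
Then for every large integer $k$ there is a stationary state with $\lambda=1$ that is a power series in $z^k$,
\[
\psi=a_k+b_kk^{G/2}z^k+\dots,\qquad a_k\to1,\quad b_k\to b_*>0.
\]
These states are not boosted modes, and their norms tend to infinity.
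\end{itemize}
\end{theorem}

Each $\rho_j$ decreases strictly with $G$, and at $G=1$ it is less than $1$ for large $j$. So (\ref{rho}) excludes only finitely many $G>1$. In the cubic case, the only excluded value is $\ln(3/2)/\ln(9/8)$. Both parts of the theorem use the stationary equation in the form
\begin{equation}\label{rot}
\ip{\psi^r}{g\psi^{r-1}}_{rG}=\lambda\ip{\psi}{g}_G.
\end{equation}

\subsection{Rational states}

\noindent{\bf Step 1.} \emph{If $\psi$ is rational and stationary, then $\psi^r$ is a rational state of weight $rG$.}

By (\ref{repr}), there is a nonzero polynomial $q$ such that $\ip{\psi}{qg}_G=0$ for every $g$ holomorphic near the closed disk. Write $q\psi^{r-1}=q_1h$, where $q_1$ is a polynomial and $h$ is holomorphic and zero-free near the closed disk. Testing (\ref{rot}) against $qz^n/h$ gives $\ip{\psi^r}{q_1z^n}_{rG}=0$ for all $n\ge0$. The numbers $\ip{\psi^r}{z^n}_{rG}$ are the coefficients $\beta_n$ of $\psi^r$ at weight $rG$. They decay exponentially, and we have just shown that they obey a linear recurrence with constant coefficients. This is the claim.

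\medskip\noindent{\bf Step 2.} Suppose that $\psi$ has at least two nodes. After applying some $U_p$, we may assume that none of them is $0$. Then $\psi=\sum_iF_iK_{p_i}$, where $F_i$ is a nonzero polynomial of degree $m_i$ in $1/(1-p_iz)$. Order the nodes so that $m_1$ is the largest degree.

Write $\psi=a+b$ and $\psi^r=\tilde a+\tilde b$, where $a$ and $\tilde a$ are the parts with node $p_1$. All branches of $b$ and $\tilde b$ are regular at $1/p_1$. Continuing $n$ times around this point gives
\[
\sum_{j=0}^r\binom rj\zeta^{jn}a^jb^{r-j}=\zeta^{rn}\tilde a+\tilde b,\qquad\zeta=e^{-2\pi iG}\ne1.
\]
Geometric sequences in $n$ with distinct ratios are linearly independent, so we can compare their coefficients.

If $\zeta^{r-1}\ne1$, then $\sum_{j:\,\zeta^j=\zeta}\binom rj(a/b)^j=0$. This nontrivial polynomial equation makes $a/b$ constant, which is impossible because $a$ is unbounded at $1/p_1$.

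If $\zeta^{r-1}=1$, then $\sum_{j:\,\zeta^j=1}\binom rja^jb^{r-j}=\tilde b$. The term $j=r$ is absent, and the term $j=r-1$ dominates near $1/p_1$. So $a^{r-1}b$ is bounded there, and $b$ vanishes at $1/p_1$ to order at least $(r-1)(G+m_1)>m_1$. This holds for every branch of $b$. Subtracting two branches that differ by a loop around $1/p_2$, we see that $F_2$ vanishes at $1/p_1$ to order greater than $m_1\ge m_2$. This is also impossible.

There is thus only one node, and Lemma \ref{one} proves (a).

\subsection{States dominated by two modes}

For $G>1$, mode $0$ and a high mode $k$ interact weakly. We give them the same frequency and correct their sum by the implicit function theorem.

Let $\eps=k^{-G/2}$ and $\psi(z)=\eps^{-1}y(z^k)$, where $y(x)=\sum_jy_jx^j$ has real coefficients in $\ell^1$. Write $w_G(n)=n!/(G)_n=\|z^n\|_G^2$. Since $w_G\le1$, such a state has finite norm. For $g=z^n$, both sides of (\ref{rot}) vanish unless $n=jk$. With $\lambda=1$, the remaining equations are
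\begin{equation}\label{yeq}
y_j=\sum_{i\ge0}\kappa^{(k)}_{ij}\,(y^{r-1})_i\,(y^r)_{i+j},\qquad
\kappa^{(k)}_{ij}=k^{(r-1)G}\,\frac{w_{rG}((i+j)k)}{w_G(jk)},
\end{equation}
where subscripts on powers of $y$ denote Taylor coefficients. We have $\kappa^{(k)}_{00}=\eps^{2-2r}$. The asymptotics $w_G(n)=\Gamma(G)n^{1-G}(1+O(1/n))$ give, uniformly in the indices,
\[
\kappa^{(k)}_{i0}=O(k^{1-G})\quad(i\ge1),\qquad
\kappa^{(k)}_{ij}\to\kappa_{ij}=\frac{\Gamma(rG)}{\Gamma(G)}\,\frac{j^{G-1}}{(i+j)^{rG-1}}\quad(j\ge1).
\]
The limits $\kappa_{ij}$ are bounded.

Substitute $y=bx+\eps\eta(x)$ with $\eta_1=0$, and divide the equations with $j\ne1$ by $\eps$. The array $(y^{r-1})_i(y^r)_{i+j}$ is a continuous polynomial function of $y\in\ell^1$, with values in the arrays summable over $(i,j)$. At $\eps=0$, it vanishes unless $j=1$. Consequently, as $k\to\infty$, the rescaled equations converge in $C^1$ on bounded sets of $(b,\eta)$ in $\ell^1$. The limiting equations are
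\begin{gather*}
\eta_0=\eta_0^{2r-1},\qquad b=\kappa_{r-1,1}\,b^{2r-1},\\
\eta_j=b^{2r-2}\big(r\kappa_{r-1,j}\,\eta_j+(r-1)\kappa_{r-2,2}\,\delta_{j2}\,\eta_0\big)\qquad(j\ge2).
\end{gather*}

Define $b_*>0$ by $\kappa_{r-1,1}b_*^{2r-2}=1$. Then $r\kappa_{r-1,j}b_*^{2r-2}=\rho_j$. By (\ref{rho}), the limiting equations have a solution with $\eta_0=1$, $b=b_*$ and $\eta_j=0$ for $j\ge3$. Their linearization at this solution is triangular, with off-diagonal entries only in the row $j=2$. Its diagonal is $2-2r,\ 2-2r,\ 1-\rho_2,\ 1-\rho_3,\dots$ Since $\rho_j\ne1$ and $\rho_j\to0$, it is invertible on $\ell^1$. The implicit function theorem therefore gives solutions for all large $k$, which converge to this one.

A boosted mode invariant under $z\mapsto e^{2\pi i/k}z$ with $k\ge2$ has its node at $0$, so it is a monomial. Our states are not monomials. Finally, $Q\ge b_k^2k^Gw_G(k)\to\infty$. This proves (b).

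\section{Outlook}

The boosted modes of \cite{BBE} are exactly the stationary states guaranteed by condition (\ref{class}). Any further states depend on the individual system, and we have found all of them for the Hankel systems and for the maximally rotating flow on $S^3$.

Several questions remain open. We do not know whether Theorem \ref{thm3}(a) holds at integer weights, apart from its failure at $(G,r)=(1,2)$. The monodromy argument gives no information there. We have not treated rotating states or the limit $G\to\infty$, and we have not classified the stationary states for the two quintic PDEs studied in \cite{BBE}. It would also be interesting to determine all systems in the class that admit stationary states with arbitrarily prescribed zeros.

\section*{Appendix: Generating functions of the Hankel systems}

Consider the generating function $\mathcal S=\sum S_{n_1\dots k_r}z_1^{n_1}\cdots z_r^{n_r}s_1^{k_1}\cdots s_r^{k_r}$, summed over resonant indices, and put $m_{ab}=1-z_as_b$. Summing the geometric series in (\ref{hankel}) shows that $\mathcal S$ is the average of $\prod m_{ab}^{-1}$ over the cycles that alternate between the $z$'s and the $s$'s and visit each variable once. The product runs over the edges of the cycle. Each factor satisfies $(z_a^2\del_{z_a}+z_a-\del_{s_b})\,m_{ab}^{-1}=0$, and each $z_a$ appears in two factors. Hence $\sum_a(z_a^2\del_{z_a}+2z_a-\del_{s_a})\mathcal S=0$, which is (\ref{class}) with $G=2$.

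For $r=3$, the six cycles are the complements of the six perfect matchings between the $z$'s and the $s$'s. In terms of the permanent,
\begin{equation}\label{perm}
\mathcal S=\frac{\operatorname{per}(m_{ab})}{6\prod_{a,b}m_{ab}}.
\end{equation}
We claim that the generating function $\mathcal S'$ of (\ref{sine}) equals $3\mathcal S$. This is a form of the sixth-power Schatten norm identity of Janson, Upmeier and Wallst\'en \cite{JUW}, and we include a direct check.

For $v=e^{i(\theta+x)}$ and $w=e^{i(\theta-x)}$, we have $v^n-w^n=2ie^{in\theta}\sin nx$. So (\ref{sine}) is the average over $|v|=|w|=1$ of
\[
\frac1{2|v-w|^2}\prod_{a=1}^3(v^{k_a+1}-w^{k_a+1})(\bar v^{n_a+1}-\bar w^{n_a+1}),
\]
and this average vanishes for nonresonant indices. Put $F(v)=\prod_b(1-s_bv)$. Summing over the indices and taking residues at the points $z_a$, we get
\begin{align*}
\mathcal S'&=\frac12\oint\!\!\oint\frac{dv\,dw}{(2\pi i)^2}\,\frac{(v-w)^4}{F(v)F(w)\prod_a(v-z_a)(w-z_a)}\\
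&=\frac1{\prod_{a,b}m_{ab}}\cdot\frac{\sum_{\rm cyc}(z_1-z_2)^3F(z_3)}{(z_1-z_2)(z_2-z_3)(z_3-z_1)}.
\end{align*}
It remains to see that the last fraction equals $\frac12\operatorname{per}(m_{ab})$. Both expressions are symmetric in $s_1,s_2,s_3$ and affine in each of them, so it suffices to compare them at $s_1=s_2=s_3=s$. The number $(z_1-z_2)(1-sz_3)$ and its two cyclic permutations add up to zero, so the sum of their cubes is three times their product. The fraction is therefore $3\prod_a(1-sz_a)$, which is $\frac12\operatorname{per}(m_{ab})$. Comparison with (\ref{perm}) gives $\mathcal S'=3\mathcal S$.

\end{document}
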